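\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Extremal positive linear maps with many zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Petrovsky's inequality, a nonnegative biquadratic form on $\PP^2\times\PP^{m-1}$ with finitely many real zeros has at most $\frac32m(m-1)+1$ of them. Buckley and \v Sivic reached this bound for $m=3$. We reach it for $m=4$, where it equals $19$, and prove that it is asymptotically sharp as $m\to\infty$. The positive maps $\Sym_3\to\Sym_m$ that we construct are extremal and not completely positive, and they extend to extremal positive maps on complex matrices.\\

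{\bf Math. subj. class.:} 14P25, 15A86, 15B48, 47L07
\end{abstract}

\section{Introduction}

\textbf{Notation}\hspace{3mm}
Let $\Sym_m$ be the space of real symmetric $m\times m$ matrices. To a linear map $\Phi\colon\Sym_3\to\Sym_m$ we attach the matrix of ternary quadratic forms $M(x)=\Phi(xx^T)$ and the biquadratic form $p(x,y)=y^TM(x)y$. The map is \textit{positive} when $p\ge0$, and \textit{completely positive} when $p$ is a sum of squares (SOS) of bilinear forms \cite{C}. It is \textit{extremal} if it spans an extreme ray of the cone of positive maps.

Zeros of $p$ are counted in $\PP^2(\R)\times\PP^{m-1}(\R)$. A zero is \textit{nondegenerate} if the Hessian of $p$ in local coordinates is positive definite there. Following Quarez \cite{Q}, we write $BB_{3,m}$ for the largest number of zeros of a nonnegative $p$ with finitely many zeros.\\

\noindent\textbf{Background}\hspace{3mm}
Quarez \cite{Q} proved that $BB_{3,3}\le10$. Buckley and \v Sivic \cite{BS} found extremal forms with $8$, $9$ and $10$ zeros, so that $BB_{3,3}=10$. Extremality for $m=3$ was studied further in \cite{BRSS,HH}, and a question from \cite{BS} on the Robinson polynomial was answered in \cite{BK}. For arbitrary $m$, the form $\sum_{i=1}^{m+1}l_i(x)^2l_i'(y)^2$ with general linear forms $l_i,l_i'$ has $\frac12m(m+1)$ zeros. We know of no construction in the literature with a larger leading term.

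An upper bound comes from plane curves. Petrovsky's inequality \cite{P} implies that a real plane curve of degree at most $2m$ with finitely many real points has at most $\frac32m(m-1)+1$ of them \cite[Section 1.1]{BDIM}. If $p\ge0$ has finitely many zeros, then they correspond bijectively to the real points of the curve $\det M=0$. Hence
\begin{equation}\label{eq:pet}
BB_{3,m}\le\tfrac32m(m-1)+1.
\end{equation}
Nonnegative ternary forms of degree $2m$ with asymptotically $\frac{10}9m^2$ and $\frac43m^2$ zeros are constructed in \cite{CLR} and \cite{BDIM} respectively, and \cite{BDIM} contains an octic with $19$ zeros. These results do not bound $BB_{3,m}$ from below, because a nonnegative form need not be the determinant of a semidefinite $M$ \cite{BK}.\\

\noindent\textbf{Contributions}\hspace{3mm}
In Theorems \ref{thm19} and \ref{thmmain} we prove that
$$BB_{3,4}=19\qquad\mbox{and}\qquad\lim_{m\to\infty}\frac{BB_{3,m}}{m^2}=\frac32 .$$
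Both lower bounds are realized by extremal positive maps that are not completely positive. Thus the main result of \cite{BS} holds exactly in the next dimension, and asymptotically in all dimensions. We do not decide whether \eqref{eq:pet} is an equality for each $m\ge5$.

As in \cite{BS}, extremality is deduced from the zero set; this is done in Section \ref{sec:ext}. Section \ref{sec:19} treats $m=4$, by gluing three pieces in the spirit of Viro's patchworking \cite{BDIM,Sh}. The asymptotic result takes three steps. In Section \ref{sec:rect} we perturb a double curve and represent the result by a $2\times2$ matrix. In Section \ref{sec:models} we move this matrix to $\PP^1\times\PP^1$, and in Section \ref{sec:main} we place a copy of it at every crossing of a line arrangement. We use Zolotarev's equioscillating rational functions \cite{A}, and the idea from \cite{CLR} of multiplying zeros by substitution. Section \ref{sec:C} deals with complex matrices.

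\section{Zeros and extremality}\label{sec:ext}

Two elementary facts are used throughout.

\begin{rmk}\label{rmk:min}
Suppose that a smooth family of quadratic forms is positive definite in some of its variables. Minimizing over these variables preserves nonnegativity, and it gives a bijection of zeros that respects nondegeneracy. In particular, a zero $(x,y)$ of $p\ge0$ is nondegenerate if and only if $M(x)$ has corank one and $\det M$ has a nondegenerate minimum at $x$.
\end{rmk}

\begin{rmk}\label{rmk:ift}
Let $F_{\e,\theta}$ be functions that depend smoothly on $\theta$ and converge, together with their derivatives, as $\e\to0$. Let $P_1,\dots,P_N$ be nondegenerate zeros of $F_{0,0}$. In a fixed neighbourhood of $P_i$ the function $F_{\e,\theta}$ has a unique minimum. The $\theta$-derivative of the minimal value at $(0,0)$ is $\partial_\theta F_{0,0}(P_i)$. If these $N$ derivatives are linearly independent, the implicit function theorem gives $\theta(\e)\to0$ for which all $N$ minima are nondegenerate zeros.
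\end{rmk}

A \textit{simple node} of a symmetric polynomial matrix $M$ is an ordinary double point of the curve $\det M=0$ at which $M$ has corank one. The next lemma is a matrix version of the classical fact, due to Severi and Brusotti, that the nodes of a plane curve can be smoothed independently.

\begin{lem}\label{lem:ind}
Let $M(s,t)$ be a complex symmetric polynomial matrix with $f=\det M\ne0$. Let $P_i=(s_i,t_i)$ be finitely many distinct points of $C=\{f=0\}$, and let $W_i$ be symmetric matrices with $M(P_i)W_i=0$. Then all $W_i$ vanish in each of the following cases.
\begin{enumerate}
\item[(a)] $M$ has degree at most $2$, all $P_i$ except possibly $P_1$ are simple nodes, and $\sum g(P_i)W_i=0$ for all polynomials $g$ of degree at most $2$.
\item[(b)] $M=H+sJ+tJ'$ is real, the $P_i$ are all the points of $C$ in $\R^2$, they are simple nodes, and $\sum JW_iJ'=0$.
\end{enumerate}
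\end{lem}

\begin{proof}
In case (a) we first make a general projective change of coordinates. In both cases every point $(s_i,t_j)$ that lies on $C$ is then one of the given points, and no branch at a node is tangent to a line $s=\mathrm{const}$. Put
$$D_i=\frac{M(s_i,t)-M(P_i)}{t-t_i},\quad D_i'=\frac{M(s,t)-M(s_i,t)}{s-s_i},\quad B=\sum\frac{D_iW_i}{s-s_i},\quad B'=\sum\frac{D_i'W_i}{t-t_i}.$$
Then $B+B'=MA$ for the symmetric matrix $A=\sum W_i/((s-s_i)(t-t_i))$. Therefore
$$K:=BM-MB^T=MB'^T-B'M.$$
The first expression has poles only in $s$ and the second only in $t$, so $K$ is polynomial. In case (a), $D_i$ is affine in $(s_i,t_i,t)$, and the hypothesis gives $B=O(|s|^{-3}+|t||s|^{-4})$ as $s\to\infty$. Hence $K=0$. In case (b) we have $D_i=J'$ and $D'_i=J$. So $K$ is bounded in each variable, and letting $s\to\infty$ gives $K=\sum(J'W_iJ-JW_iJ')=0$.

Let $v$ span the kernel of $M$ along a reduced component of $C$. From $K=0$ we get $v^TBM=0$. Hence $v^TB=\varphi v^T=-v^TB'$ for a rational function $\varphi$ on the component. As $\varphi$ is an eigenvalue of both $B$ and $-B'$, it is locally bounded away from the $P_i$.

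Near a simple node $P_j$ take $v=\adj(M)e$, where $e$ is constant and $v(P_j)\neq0$. For every $i$,
\begin{equation}\label{eq:loc}
(t-t_i)v^TD_iW_i+(s-s_i)v^TD_i'W_i=fe^TW_i .
\end{equation}
So on $C$ the terms of $v^TB$ with $i\ne j$ agree with functions holomorphic near $P_j$. Let $a=v^TD_jW_j$. On the line $s=s_j$ the polynomial $f$ has a zero of order exactly two. By \eqref{eq:loc}, $a$ vanishes at $P_j$, and it does so to order exactly one along this line unless $W_j=0$. It follows that $\varphi$ is bounded near $P_j$. Moreover, if $\varphi=0$ on both branches, then the entries of $a$ lie locally in the ideal $(s-s_j,f)$, which forces $W_j=0$.

In case (a) the function $(s-s_1)\varphi$, and in case (b) the function $\varphi$, is locally bounded and tends to $0$ at infinity. So $\varphi=0$, and $W_j=0$ at all simple nodes. In case (a) the choice $g=1$ then gives $W_1=0$.
\end{proof}

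\begin{prop}\label{prop:ext}
Let $p\ge0$ have exactly $N$ zeros, all nondegenerate. Suppose that $N>m(m+1)$ or $(m,N)=(4,19)$. After an arbitrarily small perturbation that preserves these properties, the following holds.
\begin{itemize}
\item[$(*)$] Let $G$ be a real matrix of quadratic forms which is either positive semidefinite or skew-symmetric. If $G(x)y=0$ at all zeros $(x,y)$ of $p$, then $G\in\R M$.
\end{itemize}
In particular, the perturbed form is extremal and not SOS.
\end{prop}

\begin{proof}
We first remove all singular points of $C=\{\det M=0\}$ other than the $N$ nodes. Let $\mathcal M$ be the set of complex symmetric matrices of quadratic forms near $M$ for which the $N$ critical values of $p$ near its zeros vanish. By Lemma \ref{lem:ind}(a), $\mathcal M$ is a manifold. By the same lemma, for any other point $z$ of the curve of a matrix in $\mathcal M$, the tangent space of $\mathcal M$ maps onto the quadratic forms on the kernel at $z$.

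Consider pairs in $\mathcal M\times\PP^2$ away from the nodes. Those of corank at least two form submanifolds of codimension at least three, and those of corank one form a smooth hypersurface on which $d(\det)\ne0$. By Sard's theorem, the matrices with an additional singular point form a null set. This set is analytic by the proper mapping theorem, so it misses real points of $\mathcal M$ arbitrarily close to $M$. We replace $M$ by such a point.

The two branches at each node are conjugate. If $C$ were reducible, it would therefore consist of two conjugate curves, and $N\le m^2$. So $C$ is irreducible. On its normalization $\adj M$ has rank one everywhere. Thus $\adj M=vv^T$, where the entries of $v$ are sections, without common zeros, of a line bundle of degree $2m(m-1)$. They are linearly independent, because $\adj M$ has smaller degree than $C$.

We claim that $w=Gv$ is zero. Its entries have degree $2m(m+1)$ and vanish at the $2N$ points over the nodes. This proves the claim when $N>m(m+1)$.

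Let $(m,N)=(4,19)$ and suppose that $w\ne0$. After removing the $38$ known zeros, the entries of $w$ are sections of a bundle of degree $2$ on a curve of genus $21-19=2$. They span a space of dimension at most two, so after a real change of the variables $y$ we have $w=(w_1,w_2,0,0)$. Moreover $v^Tw=0$. This is clear for skew $G$, and for semidefinite $G$ the section $v^TGv$ has degree $64$ and $38$ double zeros. Hence $v_1/v_2$ has degree at most $2$, and $v_1,v_2$ have at least $22$ common zeros, counted with multiplicity. Modulo the kernel of $M$ we have $v_3e_3+v_4e_4=-v_1e_1-v_2e_2$. So the quartic $M_{33}M_{44}-M_{34}^2$ lies locally in the ideal $(v_1,v_2)^2$. It has at least $44>32$ zeros on $C$, and therefore vanishes identically. This is impossible, since $M(x)$ is positive definite for general $x$.

The claim shows that $\det M$ divides $G\adj M$. By degrees, $G=TM$ with a constant matrix $T$. Since $TM=\pm MT^T$, the vector $v$ is an eigenvector of $T^T$ all along $C$. The eigenvalue is constant and the values of $v$ span $\C^m$, so $T$ is scalar. This proves $(*)$, and extremality follows. An extremal SOS form would be a single square, which has infinitely many zeros.
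\end{proof}

\section{Nonnegative biquadratic forms with 19 zeros}\label{sec:19}

Let $x=(x_0,x_1,x_2)$, $y=(y_0,\dots,y_3)$ and $\e>0$. Write $I=x_1y_0$, $I'=x_0y_1$, $J=x_2y_3$. Let $Z$ be the vector of the nine bilinear forms
$$\begin{array}{lll}
b=x_2y_0,&c=\e^3x_0y_3,&a=-\e^{-3}b'+x_1(y_2-\frac12y_3),\\[1mm]
b'=x_2y_1,&c'=-\e^3x_1y_3,&a'=\e^{-3}b-x_0(y_2+\frac12y_3),\\[1mm]
k=I-I',\quad&v=J-\frac12(I+I'),\quad&n=\frac\e2(I+I').
\end{array}$$
Define
\begin{align*}
Q(a,b,c)&=(a-b)^2-3c(a+b)+\tfrac94\big((b-\tfrac c2)^2+c^2\big),\\
H(Z)&=k^2+v^2+Q(a,b,c)+Q(a',b',c')-3\left(\tfrac94\right)^{2/3}n^2.
\end{align*}
Let $H_\theta$, for $\theta\in\R^{16}$, be $H$ plus the linear combination with coefficients $\theta$ of the products
\begin{equation}\label{eq:prod}
n\cdot\{n,k,b,b'\},\qquad\{c,v\}\cdot\{a,b,c\},\qquad\{c',v\}\cdot\{a',b',c'\}.
\end{equation}

\begin{thm}\label{thm19}
For small $\e>0$ there is a $\theta$ such that $H_\theta(Z)$ is nonnegative and has exactly $19$ zeros, all nondegenerate. Consequently $BB_{3,4}=19$, and this number is attained by an extremal positive map $\Sym_3\to\Sym_4$ that is not completely positive.
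\end{thm}

\begin{proof}
The definitions give $x_2k=\e^3(x_0x_1y_3+x_0a+x_1a')$, and hence
\begin{gather*}
bc'=-\e^3IJ,\qquad b'c=\e^3I'J,\qquad cc'=-\e^3(Jk-ac+a'c'),\\
bb'k=\e^3(II'J+I'ab+Ia'b').
\end{gather*}
Consider a sequence with $\e\to0$ along which $Z$ converges to a nonzero vector. Then $\e I,\e I',\e J\to n$, so the limit satisfies
$$bc'=b'c=cc'=0,\qquad n^3=bb'k.$$
We determine the limits at which $H\le0$, and give a chart of $\PP^2\times\PP^3$ around each of them.

\textit{Limits with $c=c'=0$.} Here
$$H=v^2+(a-b)^2+(a'-b')^2+k^2+\tfrac94b^2+\tfrac94b'^2-3\left(\tfrac94\right)^{2/3}|bb'k|^{2/3}.$$
By the inequality of arithmetic and geometric means, $H\ge0$. Equality holds at four projective points, which have $v=0$ and $n\ne0$. With $n=1$ they are distinguished by the signs of $b$ and $b'$.

Normalize $x_2=\e$ and $n=1$, and use the coordinates $(x_0,x_1,a,a',v)$ with $x_0x_1\ne0$. Then
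\begin{gather*}
k=x_0x_1(1+\e v)+\e^2(x_0a+x_1a'),\qquad(c,c')=\e(1+\e v)(x_0,-x_1),\\
b=(1+\tfrac\e2k)/x_1,\qquad b'=(1-\tfrac\e2k)/x_0 .
\end{gather*}
These formulas are smooth at $\e=0$, where the four points are nondegenerate zeros. Convergence of $Z$ to one of them implies convergence in the chart.

\textit{Limits with $c\ne0$.} Here $b'=c'=n=0$. Normalize $\e^3x_0=y_3=1$, so that $c=1$, and use the coordinates $(x_1,x_2,y_0,k,a')$. Put $\alpha=x_2k-x_1$ and $w=b-\frac12$. Then
\begin{gather*}
c'=-\e^3x_1,\qquad b'=\e^3x_2(x_1y_0-k),\qquad n=\e(x_1y_0-\tfrac k2),\\
a=\alpha+a'c',\qquad b=x_2y_0,\qquad v+wk=x_2+\alpha y_0 .
\end{gather*}
Again this is smooth at $\e=0$. Since $(v+wk)^2-4\alpha b=(x_2-\alpha y_0)^2$, the limit satisfies $(v+wk)^2\ge4ab$. It also satisfies the identity
\begin{equation}\label{eq:id}
\begin{split}
(1+w^2)(H-a'^2)={}&\big((v+wk)^2-4ab\big)+(wv-k)^2\\
&+w^2(a-b)^2+\big(a+b-\tfrac32(1+w^2)\big)^2 .
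\end{split}
\end{equation}
So $H\ge0$, with equality at the six points
$$(a,b)\in\left\{(1,\tfrac12),(\tfrac32,\tfrac32),(\tfrac56,\tfrac56)\right\},\qquad v=\pm\frac{2\sqrt{ab}}{1+w^2},\qquad k=wv,\qquad a'=0 .$$
If $Z$ converges to one of them, then $x_2$ and $\alpha y_0$ both tend to $\pm\sqrt{ab}$, so the sequence converges in the chart.

At $\e=0$ we may use $(a,b,x_2,k,a')$ as coordinates near these points, and \eqref{eq:id} is a sum of squares of four functions. The last two depend only on $(a,b)$ and meet transversally, since $w\in\{0,1,\frac13\}$. The first is $x_2-ab/x_2$, with nonzero $x_2$-derivative. The second has nonzero $k$-derivative. So the six zeros are nondegenerate.

\textit{Limits with $c'\ne0$.} The substitution $(x;y)\mapsto(-x_1,x_0,x_2;y_1,-y_0,-y_2,y_3)$ sends $(a,b,c,a',b',c',k,v,n)$ to $(a',b',c',-a,-b,-c,-k,v,n)$ and preserves $H$. It gives six more points, with their charts.

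Each of the three groups in \eqref{eq:prod} takes arbitrary values on the corresponding $4$, $6$ or $6$ points, and vanishes on the other points. For the last two groups we use here that the three pairs $(a,b)$ are not collinear. By Remark \ref{rmk:ift} there is $\theta(\e)\to0$ such that, in a fixed small neighbourhood of each of the $16$ points in its chart, $H_\theta(Z)$ is nonnegative with a single nondegenerate zero. Outside these neighbourhoods $H_\theta(Z)\ge\gamma|Z|^2$ for some $\gamma>0$ and all small $\e$. Otherwise a sequence with $|Z|=1$ would have a limit with $H\le0$, and would therefore enter one of the neighbourhoods.

Finally, the entries of $Z$ span all monomials $x_iy_j$ with $i\ne j$. So $Z$ vanishes exactly at the three points $(e_i,e_i)$, $i=0,1,2$, and these are nondegenerate zeros of $|Z|^2$, hence of $H_\theta(Z)$. This gives $19$ zeros. The last statement follows from \eqref{eq:pet} and Proposition \ref{prop:ext}.
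\end{proof}

\section{Semidefinite matrices with many zeros in a rectangle}\label{sec:rect}

Fix an odd integer $k\ge3$ and put $w=3k$. We write $\check a(\tau)=a(-\tau)$, and $T_j$ for the Chebyshev polynomials.

We start from a function of Zolotarev's type. For an odd polynomial $P$ of degree $w$ with leading coefficient $p_w$, and a large number $\Lambda$, let
$$Q(\tau)=(\tau/\Lambda)^wP(\Lambda/\tau)/p_w,\qquad\Gamma=P/Q .$$
The polynomial $Q$ is even and tends to $1$ as $\Lambda\to\infty$. Odd polynomials of degree at most $w$ interpolate at any $\frac{w+1}2$ positive points. By the implicit function theorem we can therefore choose $P\to T_w$ so that $\Gamma(1)=1$, and $\Gamma=\pm1$ at its $w-1$ critical points near those of $T_w$. The identity $\Gamma(\tau)\Gamma(\Lambda/\tau)=p_w^2\Lambda^w=:\Gamma_*$ gives $w-1$ further critical points, with values $\pm\Gamma_*$. There are no others, since $\deg\Gamma=w$. Hence $|\Gamma|\le1$ on $[-1,1]$, $\Gamma$ increases from $1$ to $\Gamma_*$ on $[1,\Lambda]$, and $|\Gamma|\ge\Gamma_*$ for $|\tau|\ge\Lambda$.

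Choose $L$ larger than all critical points, and put
$$a=Q-P,\qquad h(v,\tau)=a+v\check a,\qquad v_*=\frac{\Gamma_*-1}{\Gamma_*+1},\qquad\mathcal R=[0,v_*]\times[-L,L].$$
The curve $h=0$ is the graph $v=(\Gamma-1)/(\Gamma+1)$. It meets $\mathcal R$ in an arc over $1\le\tau\le\Lambda$ and in $w-1$ \textit{contact points}, where it touches $\mathcal R$ from outside. There are $\frac{w-1}2$ contact points on each of the sides $v=0$ and $v=v_*$. Their values of $\tau^2$ are distinct and nonzero.

Let $\mathcal S$ be the space of polynomials $A+Bv+\check Av^2$, where $A,B\in\R[\tau]$ have degree at most $2w$ and $B$ is even. Restriction to $h=0$, multiplied by $\check a^2$, sends such a polynomial to $A\check a^2-Ba\check a+\check Aa^2$. Since $a$ and $\check a$ are coprime, the kernel has dimension $w+1$. So every even polynomial of degree at most $4w$ is obtained. Choose $q\in\mathcal S$ with image
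$$\rho=-(\tau^2-\lambda)(\tau^2-\Lambda^2/\lambda)(\tau^2-1/\lambda)^2\prod_{j=1}^{w-2}(\tau^2-\Lambda-j)^2,\qquad\lambda=1-\frac1\Lambda .$$
Then $q<0$ at the contact points, and $q>0$ on the arc except for $w-1$ interior double zeros.

\begin{lem}\label{lem:f}
There are polynomials $b_\e$ of degree at most $w$ and $q_\e\in\mathcal S$, analytic in $\e$ and with $q_0=q$, such that for small $\e>0$
$$f=\big(h+\e(b_\e+v\check b_\e)\big)^2+\e^2q_\e=:A+Bv+\check Av^2$$
is nonnegative on $\mathcal R$. Its zeros in $\mathcal R$ are $w-1$ nondegenerate interior zeros, and $\frac{w-1}2$ zeros on each of the sides $v=0$ and $v=v_*$. At the latter, both $\partial_\tau^2f$ and the inward derivative of $f$ are positive.
\end{lem}

\begin{proof}
Let $h_\e=h+\e(b+v\check b)$, and regard $b$ and $q$ as parameters. Near a double zero on the arc use the coordinates $\eta=h_\e/\e$ and $\tau$. Then $f/\e^2$ is analytic in $\e$, and equals $\eta^2+q|_{h=0}$ at $\e=0$. We require its minimum to be zero.

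Near a contact point choose the sign so that $\pm h\ge0$ in $\mathcal R$, and write
\begin{equation}\label{eq:fac}
f=\big(\pm h_\e-\e\sqrt{-q}\,\big)\big(\pm h_\e+\e\sqrt{-q}\,\big).
\end{equation}
The first factor has positive inward derivative. Its minimum along the side, divided by $\e$, is analytic in $\e$, and at $\e=0$ it equals the value of $\pm(b+v\check b)-\sqrt{-q}$ at the contact point. We require this minimum to be zero as well.

At $\e=0$ the first group of equations involves only $q$, and $q$ can be varied arbitrarily at the $w-1$ double zeros. On $h=0$ we have $b+v\check b=(b\check a-a\check b)/\check a$. The map $b\mapsto b\check a-a\check b$ has kernel $\R a$, so it is onto the odd polynomials of degree less than $2w$. These take arbitrary values at the contact points. Hence the implicit function theorem solves all the equations. Away from the points considered, $f>0$ on $\mathcal R$ for small $\e$, because $h\ne0$ or $q>0$.
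\end{proof}

To write $f$ as a determinant we single out $k$ of the contact points. Since $1-T_w=(1-T_k)(1+2T_k)^2$, the polynomial $a$ has double roots $\tau_1,\dots,\tau_k$ near the roots of $1+2T_k$. Put
$$\Pi_0=\prod_{i=1}^k(\tau^2-\tau_i^2),\qquad a\check a=\Theta\,\Pi_0^2 .$$
As $\Lambda\to\infty$, $\Pi_0$ tends to a multiple of $4T_k^2-1$, and $\Theta$ to a positive multiple of $1-T_k^2$. So all $\Theta(\tau_i)$ have the same positive limit.

\begin{lem}\label{lem:E}
For large $\Lambda$ there is an even polynomial $E_0$ of degree $2k+2$, positive on $\R$ and with simple complex roots, such that $E_0=4\sqrt{-\rho}/\Theta^2$ at the roots of $\Pi_0$.
\end{lem}

\begin{proof}
Write $X=\tau^2$ and $4T_k^2-1=U(X)$. Up to a common positive factor, the prescribed values tend to the values of $(1-X)^{3/2}$ at the roots of $U$. We have $U\le U(1)=3$ on $[0,1]$, and $U$ increases on $[1,\infty)$. Therefore
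$$S(X)=\frac1\pi\int_1^\infty\frac{U(t)-U(X)}{(t-X)\,U(t)}\,\frac{dt}{\sqrt{t-1}}$$
is a polynomial of degree $k-1$ that is positive for $X\ge0$. At the roots of $U$ it equals $(1-X)^{-1/2}$. For small $c>0$ the polynomial $(1-X)^2S+cU$ has degree $k+1$, is positive for $X\ge0$, and has the limiting values. Positivity survives a small correction of degree less than $k$, which gives the exact values. Adding a small general multiple of $\Pi_0$ makes the roots simple.
\end{proof}

From now on $\Lambda$ is fixed.

\begin{prop}\label{prop:conic}
For small $\e>0$ there are a factorization $A=A_1A_2$ and even real polynomials $D_1,D_2,Z$ such that
\begin{equation}\label{eq:conic}
A_1\check A_1D_1^2-BD_1D_2+A_2\check A_2D_2^2=Z^2 .
\end{equation}
Here $A_1$ and $D_2$ are positive on $\R$, of degrees $2k$ and $2k+2$, and $D_2$ has simple roots. The polynomial $D_1$ is positive on $[-L,L]$ and coprime to $D_2$. It has $4k$ simple nonreal roots and at most four other roots. Finally $\deg Z\le6k+4$.
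\end{prop}

\begin{proof}
On $v=0$ the second factor in \eqref{eq:fac} has two nonreal roots near each $\tau_i$. Let $A_1$ be the monic polynomial with these $2k$ roots. It is analytic in $\e$, and we can write
$$\Delta:=A_1\check A_1=\Pi^2+\e\kappa,\qquad\deg\kappa<2k,$$
where $\Pi=\Pi_0+O(\e)$ and $\kappa$ are even and analytic in $\e$. By the proof of Lemma \ref{lem:f}, $b_0\check a=\sqrt{-\rho}$ at $\tau_i$. So, to leading order, the two roots satisfy $\Theta\Pi_0^2+2\e\sqrt{-\rho}=0$. At $\e=0$ and at the roots of $\Pi_0$ we therefore have
\begin{equation}\label{eq:val}
\kappa=2\sqrt{-\rho}/\Theta>0,\qquad\Theta E_0=2\kappa,\qquad-\rho E_0^2=\kappa^4 .
\end{equation}

We first solve the equation
\begin{equation}\label{eq:norm}
W^2-\Delta Z^2=D_2^2\big(\tfrac14B^2-A\check A\big),\qquad D_2=\e(E_0+e).
\end{equation}
Put $\omega=\Pi+\sqrt\Delta$ and $\omega'=\Pi-\sqrt\Delta$, so that $\omega\omega'=-\e\kappa$ and $\omega^j+\omega'^j=(2\Pi)^j+O(\e)$ for $j\geq 1$. We look for a solution of the form
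$$W+Z\sqrt\Delta=\omega^4+\sum_{j=0}^3\e^{4-j}c_j\omega^j+\e^4c\,\omega' .$$
The unknowns $e,c_0,\dots,c_3$ are even polynomials of degree less than $2k$, and $c$ is even of degree at most $6k+4$. As $\tau\to\infty$, this expression is $O(\tau^{8k})$ for one sign of $\sqrt\Delta$ and $O(\tau^{8k+4})$ for the other. Hence $\deg W\le8k+4$, $\deg Z\le6k+4$, and both sides of \eqref{eq:norm} are even of degree at most $16k+4$.

Since $\frac14B^2-A\check A=-\e^2\rho+O(\e^3)$, both sides of \eqref{eq:norm} are divisible by $\e^4$. After division, the equation at $\e=0$ is
$$\kappa^4+\sum_{j=0}^3c_j(-\kappa)^j(2\Pi_0)^{4-j}+c\,(2\Pi_0)^5=-\rho\,(E_0+e)^2 .$$
As $\kappa$ is invertible modulo $\Pi_0$, the terms containing $c_j$ and $c$ run bijectively over the even multiples of $\Pi_0$ of degree at most $16k+4$. By \eqref{eq:val} there is a solution with $e=0$. The differential at this solution is bijective, because $\rho E_0$ is invertible modulo $\Pi_0$. The implicit function theorem now solves \eqref{eq:norm} for small $\e$.

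We rewrite \eqref{eq:norm} as
\begin{equation}\label{eq:split}
\big(W+\tfrac12BD_2\big)\big(W-\tfrac12BD_2\big)=\Delta\big(Z^2-A_2\check A_2D_2^2\big).
\end{equation}
Near a root $\tau_0$ of $\Pi_0$ introduce $Y$ by $\Pi_0'(\tau_0)(\tau-\tau_0)=\sqrt\e\,Y$. Evaluate $\kappa$ and $\Theta$ at $\tau_0$ and $\e=0$. By \eqref{eq:val}, locally uniformly in $Y\in\C$,
$$\frac\Delta\e\to Y^2+\kappa,\qquad\frac W{\e^2}\to8Y^4+8\kappa Y^2+\kappa^2,\qquad\frac B\e\to\Theta(2Y^2+\kappa),\qquad\frac{D_2}\e\to\frac{2\kappa}\Theta .$$
So the two factors on the left of \eqref{eq:split}, divided by $\e^2$, tend to
$$(Y^2+\kappa)(8Y^2+2\kappa)\qquad\mbox{and}\qquad Y^2(8Y^2+6\kappa).$$
The second factor therefore does not vanish at the roots of $\Delta$. Hence $D_1=(W+\frac12BD_2)/\Delta$ is a polynomial of degree at most $4k+4$, and \eqref{eq:split} becomes \eqref{eq:conic}. Since $D_1/\e\to8Y^2+2\kappa$, it has two simple nonreal roots near each root of $\Pi_0$. Since $D_1\to8\Pi_0^2$, its other roots tend to infinity. All assertions follow.
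\end{proof}

Fix such an $\e$, and put $v=\sigma^2$. By \eqref{eq:conic} the matrix
\begin{equation}\label{eq:2x2}
\left[\begin{array}{cc}
A_2/D_1+\sigma^2\check A_1/D_2&\sigma Z/(D_1D_2)\\[1mm]
\sigma Z/(D_1D_2)&A_1/D_2+\sigma^2\check A_2/D_1
\end{array}\right]
\end{equation}
has determinant $f/(D_1D_2)$. Its last entry is positive on $\mathcal R$, since $A_2\ge0$ on $[-L,L]$. So it is positive semidefinite on $\mathcal R$, and it has corank one at the zeros of $f$.

\section{Nonnegative forms on $\PP^1\times\PP^1$}\label{sec:models}

Consider a real quadratic form in the expressions
$$s^iy_j\quad(0\le i\le d_j)\qquad\mbox{and}\qquad t^iy_l'\quad(0\le i\le d'_l).$$
We say that $y_j$ has degree $d_j\ge0$ in $s$, and likewise for $y_l'$. At $s=\infty$ the vector $(1,s,\dots,s^{d_j})$ is replaced by $(0,\dots,0,1)$, and likewise at $t=\infty$. This gives a family of quadratic forms in $(y,y')$ over $\PP^1(\R)\times\PP^1(\R)$. We call it a \textit{model of type} $(\sum d_j,\sum d_l')$ if it is nonnegative and has finitely many zeros, all nondegenerate and with $s,t$ finite.

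By Remark \ref{rmk:min}, rational coefficients can be traded for new variables in the following two ways.
\begin{enumerate}
\item[(A)] Let $\mu\notin\R$ and let $\ell$ be a complex linear form. Comparison of residues shows that $\re\big(\ell^2/(s-\mu)\big)$ differs by a constant quadratic form from
$$-\frac{(l+sl')^2}{|s-\mu|^2}=\min_y\big(|s-\mu|^2y^2-2y(l+sl')\big),$$
where the real linear forms $l,l'$ are unique up to a common sign. This costs one variable of degree $1$.
\item[(B)] Let $l$ be a real linear form, and let $\varphi(s)$ be a real rational function of degree $2d$ without poles on $\PP^1(\R)$. Write $\varphi=K-(\alpha^2+\beta^2)/D$, with $K$ a large constant, $D>0$ of degree $2d$, and $\alpha,\beta$ of degree at most $d$. Then
$$\varphi l^2=Kl^2+\min_{y_1,y_2}\big(D(y_1^2+y_2^2)-2l(\alpha y_1+\beta y_2)\big).$$
This costs two variables of degree $d$.
\end{enumerate}

\begin{prop}\label{prop:model}
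For every $\delta>0$ there is a model of some type $(n,n')$ with more than $(3-\delta)nn'$ zeros.
\end{prop}

\begin{proof}
In \eqref{eq:2x2} put $\sigma=(g-1)/(g+1)$. The range $\sigma^2\le v_*$ becomes $1/r\le g\le r$ for some $r>1$. Multiplying by $(g+1)^2$ gives the quadratic form
$$F=\frac{A_2z_1^2+\check A_2z_4^2}{D_1}+\frac{\check A_1z_2^2+A_1z_3^2}{D_2}+\frac{2Zz_1z_4}{D_1D_2},$$
where $(z_1,z_2,z_3,z_4)=\big((g+1)y_1,(g-1)y_1,(g+1)y_2,(g-1)y_2\big)$. Note that $z_1z_4=z_2z_3$. The form $F$ is invariant under
$$\iota\colon(g,\tau,y_1,y_2)\mapsto(-g,-\tau,-y_2,-y_1).$$

\textit{Removing the denominators.} By \eqref{eq:conic}, the residue of $F$ at each of the $4k$ simple roots of $D_1$ is the square of a linear form in $z_1,z_4$. At each of the $2k+2$ roots of $D_2$ it is the square of a linear form in $z_2,z_3$. Apart from these, $F$ has at most four finite poles, none in $[-L,L]$, and a pole of order at most two at infinity.

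Replace $\tau$ by $2L\tau/(1+\tau^2)$. This preserves the symmetry $\iota$, doubles the number of zeros, and makes $F$ regular and nonnegative for all $\tau\in\PP^1(\R)$. Now $F$ is a sum of $2w+2$ fractions $-(l+\tau l')^2/|\tau-\mu|^2$ and of a remainder $R$, whose degree is bounded by an absolute constant. The fractions are permuted by $\iota$, so $R$ is invariant. Apply (A) to the fractions. Apply (B) to $R/2$, and add a second copy of the result, transformed by $\iota$. Then $\iota$ extends to the new variables as a signed permutation that preserves degrees.

We obtain an $\iota$-invariant polynomial form $F_1$ with the same zeros. It has two variables of degree $1$ in $g$, and variables of total degree $n'=2w+O(1)$ in $\tau$. After a linear change, $\iota$ multiplies each variable by $\pm1$.

\textit{Substituting for $g$.} Let $d=2^j$ with $j\ge1$. Define numbers $r_i>1$ by $r_j=r$ and $r_i+1/r_i=2r_{i+1}^2$, and put
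$$g_0=\xi,\qquad g_{i+1}=\frac{g_i+1/g_i}{2r_{i+1}} .$$
Each step folds $[1/r_i,r_i]$ onto $[1/r_{i+1},r_{i+1}]$. So $g_j$ is an odd function of degree $d$ that maps $[1/r_0,r_0]$ onto $[1/r,r]$. In the interior it takes each value in $(1/r,r)$ at $d$ points, and it has $d-1$ nondegenerate critical points with values $r^{\pm1}$. Moreover $g_j=\psi(u)/\xi$, where $u=\xi^2$ and $\psi$ is rational of degree $d/2$.

In $F_1$ substitute $g=g_j(\xi)$ and $\tau=t/\xi$, and multiply by $\xi$ the variables on which $\iota$ acts by $-1$. The result is even in $\xi$. It is a quadratic form in the expressions $y_i$, $\psi(u)y_i$ $(i=1,2)$ and $t^iy'_l$, whose coefficients are Laurent polynomials in $\xi$ that do not depend on $d$. Averaging over $\pm\xi$ turns these coefficients into Laurent polynomials in $u$. By Lemma \ref{lem:f}, the zeros with $1/r_0<\xi<r_0$ are nondegenerate, and their number is
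$$2\Big(2d(w-1)+d\,\frac{w-1}2+(d-1)\frac{w-1}2\Big)=(w-1)(6d-1).$$

Choose $r_0^{-2}<u_-<u_+<r_0^2$ so that all these zeros have $u_-<u<u_+$, and put $u=(u_-+u_+s^2)/(1+s^2)$. This doubles the number of zeros. After clearing the denominator of $\psi$, the variables $y_1,y_2$ have degree $d$ in $s$. The Laurent coefficients are removed by (B), at a cost that does not depend on $d$.

We have found a model with $(w-1)(12d-2)$ zeros and of type $\big(2d+O_w(1),\,2w+O(1)\big)$. It remains to take first $w$ and then $d$ large.
\end{proof}

\section{Nonnegative biquadratic forms with $(\frac32-o(1))m^2$ zeros}\label{sec:main}

We first bring a model of type $(n,n')$ with $N$ zeros into a shape that treats $s$ and $t$ alike. The function $\varphi_d(s)=s-\sum_{i=1}^{d-1}1/(s-i)$ fixes $\infty$ and takes every real value at $d$ distinct real points. Substituting it for $s$ multiplies both $n$ and $N$ by $d$. Substituting $\varphi_{n'}$ for $s$ and $\varphi_n$ for $t$ preserves $N/(nn')$, so we may assume that $n=n'$.

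Write the model as $Q(z)$, where $z$ is the vector of the expressions $s^iy_j$, $t^iy'_l$. This vector ranges over a subspace $V(s,t)$. Scale $Q$ so that $R(z)=|z|^2-Q(z)$ is positive definite, and let $R^{-1}$ be the form with the inverse matrix. The minimum of $|z|^2-2z\cdot\zeta+R^{-1}(\zeta)$ over $\zeta$ is $Q(z)$. Its minimum over $z\in V(s,t)$ is
\begin{equation}\label{eq:dual}
R^{-1}(\zeta)-|\mathrm{pr}_{V(s,t)}\zeta|^2 .
\end{equation}
By Remark \ref{rmk:min} we may pass to \eqref{eq:dual}. A variable of degree $d$ contributes to it the term $-(\sum\zeta_is^i)^2/(1+s^2+\dots+s^{2d})$, which has simple poles with square residues. By (A) we obtain a model of the same type in which all variables have degree $0$ or $1$. It is positive definite in the variables of degree $0$, since it has finitely many zeros. We minimize over them and pass to \eqref{eq:dual} once more. The result has the form
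$$W(\zeta,\zeta')-\Omega(s;\zeta)-\Omega(t;\zeta'),\qquad\Omega(s;\zeta)=\sum_{j=1}^n\frac{(\zeta_{2j-1}+s\zeta_{2j})^2}{1+s^2}\le|\zeta|^2,$$
with a constant quadratic form $W$ on $\R^{2n}\times\R^{2n}$.

For a large $K>1$ write $K|\zeta|^2+K|\zeta'|^2-W=|\ell(\zeta,\zeta')|^2$, with a linear map $\ell$ to $\R^{4n}$. Substitute for both $s$ and $t$ a real multiple $\varphi$ of $\varphi_d$ for which $\pm\sqrt{-1}$ are not critical values. By (A), $K|\zeta|^2-\Omega(\varphi(s);\zeta)$ is the minimum over $y\in\R^{nd}$ of a form $U(s;\zeta,y)$, which is positive definite for all $s\in\PP^1(\R)$. Thus
\begin{equation}\label{eq:local}
P=U(s;\zeta,y)+U(t;\zeta',y')-|\ell(\zeta,\zeta')|^2
\end{equation}
is a model with $Nd^2$ zeros. Completing the squares in (A) gives
$$U=\sum_j\eta_j^2+(\mbox{a form independent of }s),\qquad\eta_j=(s-\re\mu_j)y_j-l_j'(\zeta).$$
Define $\eta_j'$ in the same way from $(t,\zeta',y')$.

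\begin{lem}\label{lem:mixed}
Linear combinations of the products $\{y_i,\eta_i\}\cdot\{y_j',\eta_j'\}$ take arbitrary values at the zeros of $P$.
\end{lem}

\begin{proof}
In $P$ replace each $\eta_j^2$ by $2\tilde\eta_j\eta_j-\tilde\eta_j^2$ with a new variable $\tilde\eta_j$, and do the same for $\eta_j'$. This gives a linear pencil $H+sJ+tJ'$ whose determinant is, up to sign, that of $P$. Its kernel vectors $\xi_i$ at real points are the zeros of $P$, extended by $\tilde\eta=\eta$ and $\tilde\eta'=\eta'$. Apart from zero entries, $J\xi_i$ consists of $(\eta,y)$, and $J'\xi_i$ of $(\eta',y')$. So a linear relation among the evaluations at the zeros reads $\sum c_iJ\xi_i\xi_i^TJ'=0$. It is trivial by Lemma \ref{lem:ind}(b).
\end{proof}

\begin{thm}\label{thmmain}
We have $\lim_{m\to\infty}BB_{3,m}/m^2=\frac32$. More precisely, for all large $m$ there is an extremal positive map $\Sym_3\to\Sym_m$, not completely positive, whose biquadratic form has $(\frac32-o(1))m^2$ zeros.
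\end{thm}

\begin{proof}
Take $k$ lines $\lambda_i(x)=0$ in $\R^2$, no two parallel and no three concurrent, with crossings $x_{ij}$. For $\e>0$ put
$$s_i=\lambda_i(x)/\e^2,\qquad\chi_{ij}=\big(1+|x-x_{ij}|^2/\e^2\big)^{-1}.$$
Give each line its own variables $\zeta^i\in\R^{2n}$ and $y^i\in\R^{nd}$, and each crossing a variable $z^{ij}\in\R^{4n}$. Define
$$G=\sum_iU(s_i;\zeta^i,y^i)+\sum_{i<j}\Big(\chi_{ij}^{-1}|z^{ij}|^2-2z^{ij}\cdot\ell(\zeta^i,\zeta^j)+\theta_{ij}\Big).$$
Here $\theta_{ij}$ is a linear combination of the products in Lemma \ref{lem:mixed}, formed from the variables of the lines $i$ and $j$. The vector of all their coefficients is denoted by $\theta$.

In the variables $\zeta^i$, $\sqrt{1+s_i^2}\,y^i$ and $\chi_{ij}^{-1/2}z^{ij}$, the form $G$ depends smoothly on $\theta$, on the unit vectors $(1,s_i)/\sqrt{1+s_i^2}$, and on the numbers $\sqrt{\chi_{ij}}\in[0,1]$. Take a sequence with $\e,\theta\to0$ along which these data converge. At most one $\chi_{ij}$ has a nonzero limit $\chi$. After minimizing over $z$, the limit form is $\chi P$ in the variables of the lines $i,j$, plus $1-\chi$ times their two forms $U$, plus the forms $U$ of the other lines. It is positive definite unless $\chi=1$ and $(s_i,s_j)$ tends to a point over which $P$ vanishes. In that case its kernel is given by the zero of $P$, and the variables of the other lines and crossings vanish on it.

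Near $x_{ij}$ use $(s_i,s_j)$ as coordinates. On compact sets $G$ converges with all derivatives, and by Remark \ref{rmk:min} the $Nd^2$ zeros of the limit are nondegenerate. Fix small neighbourhoods of these $\binom k2Nd^2$ zeros. By the previous paragraph, $G>0$ outside the neighbourhoods when $\e$ and $\theta$ are small.

Now consider
$$G'=G+\e(1+|x|^2)(|y|^2+|z|^2).$$
The added term tends to zero, with its derivatives, in the neighbourhoods. The term $\theta_{ij}$ takes arbitrary values at the limiting zeros of the crossing $x_{ij}$ by Lemma \ref{lem:mixed}, and it vanishes at those of the other crossings. By Remark \ref{rmk:ift} we can choose $\e$ and $\theta$ so that $G'\ge0$, with exactly $\binom k2Nd^2$ zeros, all nondegenerate.

After homogenizing in $x$, the form $G'$ is a constant quadratic form in $\zeta$ and in the products of $x_0,x_1,x_2$ with the entries of $(y,z)$. It is positive definite in $\zeta$. Its minimum over $\zeta$ is therefore a nonnegative biquadratic form $p$ in $x$ and
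$$m_0=knd+4n\tbinom k2$$
further variables. The form $p$ has no zeros on the line at infinity. Indeed, $\min_\zeta G\ge0$ for all large affine $x$, hence also at infinity, and the added term is positive there.

For a given large $m$ choose the largest $d$ with $m_0\le m$. Add $x_0^2+x_1^2+x_2^2$ times the sum of the squares of $m-m_0$ new variables. This does not change the zeros or their nondegeneracy. As $m\to\infty$, the number of zeros divided by $m^2$ tends to $(1-\frac1k)N/(2n^2)$. By Proposition \ref{prop:model} this can be made arbitrarily close to $\frac32$. The theorem now follows from \eqref{eq:pet} and Proposition \ref{prop:ext}.
\end{proof}

\section{Extremal positive maps on $M_3(\C)$}\label{sec:C}

Buckley and \v Sivic extended their examples to extremal maps on complex matrices by explicit formulas. For our examples, such extensions exist because of property $(*)$.

\begin{prop}
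Each of the extremal maps $\Phi\colon\Sym_3\to\Sym_m$ constructed in Theorems \ref{thm19} and \ref{thmmain} is the restriction of an extremal positive map $M_3(\C)\to M_m(\C)$ that is not completely positive.
\end{prop}

\begin{proof}
Consider the positive maps $\Psi\colon M_3(\C)\to M_m(\C)$ for which $y^T\Psi(xx^T)y$, for real $x$ and $y$, is a multiple of $p$. Since $p$ is extremal, they form a closed face of the cone of positive maps. The face is nonzero, because it contains the extension $X\mapsto\Phi(\frac12(X+X^T))$ of \cite{KMSZ}. Let $\Psi$ span an extreme ray of this face. Then $\Psi$ is extremal.

For real $x$ write $\Psi(xx^T)=\lambda M(x)+\sqrt{-1}\,G(x)$, with $G$ real and skew-symmetric. We have $\lambda>0$, since otherwise $\Psi$ would vanish on the identity matrix and hence be zero. At a zero $(x,y)$ of $p$, positivity gives $\Psi(xx^T)y=0$, and thus $G(x)y=0$. By $(*)$ we get $G=0$, so $\Psi/\lambda$ extends $\Phi$. It is not completely positive, because $p$ is not SOS.
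\end{proof}

\end{document}
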